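# Resistance of weak interfaces between diffusing slabs, and the least resistive interface

Claude

*Autonomous unpublished manuscript*

**Abstract:** We solve the radiative transfer problem for layered diffusing media with a small velocity contrast $\delta$. The resistance of a clean interface scales as $\delta^2\ln(1/|\delta|)$, and different interfaces interact through an explicit pair term. For isotropic scattering and any contrast, we determine to within 17% the lowest resistance that a lossless reciprocal interface can have.

**OCIS codes:** (290.1990) Diffusion; (290.4210) Multiple scattering

## 1. Introduction

Diffusion models of layered tissue or rock need a rule that connects the energy densities on the two sides of an interface. Gerritsen and Bauer [1] wrote this rule as Ohm's law for the potential $\phi=c^3W$, where $c$ is the wave velocity and $W$ the energy density. Following Schep et al. [2], they assigned to an interface of area $A$ and mean transmission $\overline T_{LR}$ the resistance

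$$R_{GB}=\frac{4c_L^2}{A}\left[\overline T_{LR}^{-1}-\frac12\left(1+\frac{c_R^2}{c_L^2}\right)\right],\tag{1}$$

and added such resistances in series. For a clean interface with small $\delta=\ln(c_R/c_L)$, Eq. (1) gives $16c^2|\delta|/3A$. In optics the same quantity appears as Aronson's jump coefficient [3,4], which is reported to vanish as $|\delta|^{3/2}$ [5]. The closed formulas in use rest on an assumed angular distribution at the interface. The transport equation itself has been solved numerically [3,6], and for electrons the series model is known to fail in thin layers [6].

In this paper we make no assumption about the angular distribution. We show that neither exponent is correct, and obtain the weak-contrast resistance with its leading constant and the next term, Eq. (13). We then replace the series model by Eq. (14), which holds for any fixed layer thicknesses, including those below a mean free path. Finally we minimize the resistance over all lossless reciprocal interfaces at arbitrary contrast, Eqs. (20)–(22). To our knowledge these three results are new.

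## 2. Transport between interfaces through diffusing slabs

Consider layers $i=0,\dots,M$, the outer two semi-infinite, with velocities $c_i$ and mean free paths $\ell_i$. As in Ref. 1, the waves are scalar, the source is planar and nothing is absorbed. All our statements concern radiative transfer, so interference is neglected. We use the optical depth $d\tau=dz/\ell_i$ and place the interfaces at $\tau_1<\dots<\tau_M$. The intensity at direction cosine $\mu$ obeys

$$\mu\,\partial_\tau f+\mathcal Lf=0,\qquad \mathcal Lf=f-\frac12\int_{-1}^1p(\mu,\mu')f(\mu')\,d\mu'.\tag{2}$$

An overbar denotes $\frac12\int_{-1}^1d\mu$, and we normalize $\overline f=\phi$. The kernel $p$ is the azimuthal average of a phase function common to all layers. We require only that it lies between two positive constants, as the Henyey–Greenstein function does. The Legendre polynomials satisfy $\mathcal LP_l=\sigma_lP_l$, with $\sigma_0=0$ and $\sigma_l\ge\inf p$ for $l\geq1$. Below, $C$ denotes constants that are independent of the contrast.

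With the inverse Sharvin resistance $N_i=A/4c_i^2$, the current is $J=4N_i\overline{\mu f}$. Within each layer, Eq. (2) has the exact solution

$$f_0=\phi_0(\tau)+\frac{3J\mu}{4N_i},\qquad \phi_0'=-\frac{3\sigma_1J}{4N_i}.$$

We take $\phi_0$ continuous. Its drop over a thickness $L_i$ is $JR_i$, where $R_i=L_ic_i^3/AD_i$ is the bulk resistance and $D_i=c_i\ell_i/3\sigma_1$.

On each side of an interface we label the channels by $\mu\in(0,1)$, or by $q=N_i(1-\mu^2)$, which Snell's law conserves. The product $\langle\cdot,\cdot\rangle$ is the integral over $dq=2N_i\mu\,d\mu$, summed over both sides of all interfaces. The interfaces turn arriving into departing intensity, $f_{out}=Sf_{in}$. For lossless reciprocal interfaces $S$ preserves positivity, is symmetric and satisfies $S1=1$. It is therefore a contraction in every $L^p$ norm. We assume that each interface transmits some energy and is statistically isotropic in its plane.

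The layers return the departing intensity to the interfaces through an operator $B$. We use the following standard facts [7,8]. For bounded entering intensity, a slab or half-space has a unique bounded solution. In a half-space this solution carries no current and tends exponentially to a constant. The operator $B$ preserves positivity, is symmetric and satisfies $B1=1$.

We split $B=B_b+B_s$. The ballistic part $B_b$ carries a ray across a slab of optical thickness $t$ with weight $e^{-t/\mu}$, so $\|B_b\|<1$. Within each layer the scattered part $B_s$ has a kernel, with respect to $\mu'd\mu'$, that obeys

$$0<b(\mu,\mu')\le\frac{C}{\mu+\mu'}.\tag{3}$$

Single scattering gives the positivity. For the upper bound, measure $\tau$ from the entrance face and take $a\le\frac12$ small. The positive function

$$2-e^{-a\tau}\left(1+\frac{a\mu}{\sigma_1}+\frac{2a^2P_2}{3\sigma_1\sigma_2}\right)$$

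solves Eq. (2) with the source $e^{-a\tau}[a^2/3\sigma_1+O(a^3)]$. By comparison, any source of size $O(e^{-\tau/2})$ generates a bounded intensity. A beam of unit flux in channel $\mu'$ provides a source below $Ce^{-\tau}/\mu'$. Hence $b\le C/\mu'$, and symmetry gives Eq. (3). In particular, $B_s$ is Hilbert–Schmidt.

Now write $f=f_0+Ju$. Let $\Psi=\pm3\mu/2N_i$, with the plus sign on the left of an interface. The arriving and departing values of $f_0$ are $\phi_0\pm J\Psi/2$, so the interface condition becomes

$$(1-SB)u_{out}=w,\qquad w=\tfrac12(1+S)\Psi.\tag{4}$$

The operator $1-SB$ is invertible up to a compact term, and its kernel consists of the constants. Indeed, $u=SBu$ forces $\|Bu\|=\|u\|$. By Eq. (3) and Jensen's inequality, $u$ is then constant on each layer, and transmission makes these constants equal. If $v=BSv$, then $Sv$ lies in this kernel, so the adjoint kernel also consists of the constants.

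At each interface $\langle1,w\rangle=\langle1,\Psi\rangle=0$. Equation (4) therefore has a solution, unique up to a constant. It is bounded, because $B_s$ maps $L^2$ to $L^4$ and $L^4$ to $L^\infty$.

The correction $u$ carries no current in the outer layers, and hence none anywhere. Multiplying Eq. (2) by $\mu$ and averaging shows that $3\overline{\mu^2u}$, the $K$-integral [7], is constant in each layer. In the outer layers it equals the limit of $u$. Its drops across the interfaces add up to $\frac12\langle\Psi,u_{in}+u_{out}\rangle$. Between two distant planes the resistance is thus $R_{Tot}=\sum_iR_i+R_{ex}$, where Eq. (4) gives

$$R_{ex}=\tfrac14\langle\Psi,(1+S)\Psi\rangle+\langle w,Bu_{out}\rangle.\tag{5}$$

For $M=1$ this is the exact interface resistance $R_{Int}$.

## 3. The interface resistance and the current through multilayers

### *3.1 The single interface*

Let $\delta_j=\ln(c_j/c_{j-1})=d_j\delta$, with fixed $d_j\ne0$, fixed optical thicknesses and $\delta\to0^+$. Then $c_i\to c$ and $N_i\to N=A/4c^2$. A single interface has $M=1$, but we keep $M$ general for use in Sec. 3.2.

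At a given interface, let $n=e^{-|\delta_j|}$ and $\epsilon^2=1-n^2$. Let $N_>$ be the value of $N_i$ on the slow side. Measuring $q$ in units of $N_>$, put $\xi=\sqrt{1-q}$ and $\eta=\sqrt{n^2-q}$. We call the interface *weak* if two conditions hold:

- The channels $q>n^2$ are reflected among themselves, $\xi\to\xi'$.
- Every other channel is refracted or mirror reflected, the latter with probability $r\le C\delta^2/\xi^4$.

The clean interface of Ref. 1 is weak, with $\xi'=\xi$ and $r=(\xi-\eta)^2/(\xi+\eta)^2$.

The first term of Eq. (5) is a sum of local contributions

$$R^{loc}=\frac9{16N_>}\left\{\int_0^{n^2}\left[\left(\xi-\frac\eta{n^3}\right)^2+r\left(\xi+\frac\eta{n^3}\right)^2\right]dq+\int_{n^2}^1\xi(\xi+\xi')\,dq\right\}.\tag{6}$$

The required integrals are elementary:

$$\begin{aligned}I_\beta=\int_0^{n^2}\left(\xi-\frac\eta{n^\beta}\right)^2dq&=n^2-\frac{n^4-n^{4-2\beta}+n^{1-\beta}+n^{3-\beta}}2+\frac{\epsilon^4\operatorname{artanh}n}{2n^\beta}\\&=\delta_j^2\left[\ln\frac2{|\delta_j|}-\frac12-2\beta+\frac{\beta^2}2\right]+o(\delta^2).\end{aligned}\tag{7}$$

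For the clean interface the braces equal $I_3+I_0[1+O(\delta)]+\epsilon^4$. Hence $R^{loc}=(9/8N)\delta_j^2[\ln(2/|\delta_j|)+\frac34]+o(\delta^2)$.

We turn to the second term of Eq. (5). In a transmitted channel,

$$2w=|\Psi_L|-|\Psi_R|\pm r\,(|\Psi_L|+|\Psi_R|).$$

Here $\xi-\eta=\epsilon^2/(\xi+\eta)$ and $r\xi\le\sqrt r\,\xi\le C\delta/\xi$. In the other channels both $\mu$ and $|w|$ are at most $C\sqrt\delta$. At fixed $q$ we also have $\partial|\Psi|/\partial\ln N=-3P_2/2N\mu$. It follows that $y=w/\delta$ satisfies, on both sides of interface $j$,

$$|y|\le\frac C\mu,\qquad y\to y_0=-\frac{3d_j}{2N}\frac{P_2(\mu)}\mu\quad\text{pointwise}.\tag{8}$$

The limit $y_0$ is not square integrable, which is why ordinary perturbation theory fails. However, Eq. (3) gives $|By|\le C\ln(2/\mu)$, so $By\to By_0$ in norm by dominated convergence.

We label channels by $\mu$, so that $B$ does not depend on $\delta$, and use the norm at $\delta=0$. Then $\|S\|\le1+O(\delta)$. Moreover $S$ converges strongly to the free passage $S_0$, as one checks on continuous functions. Put $u_{out}=\delta(y+v)$, with $v$ orthogonal to the constants. Equation (4) becomes

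$$v=(1-SB_b)^{-1}S\,(B_sv+By),\tag{9}$$

where the prefactor converges strongly by its Neumann series.

Suppose that $\|v\|\to\infty$ along some sequence. A subsequence of $v/\|v\|$ converges weakly, and by Eq. (9) and the compactness of $B_s$ it converges in norm. Its limit is a unit vector in the kernel of $1-S_0B$ that is orthogonal to the constants, which is impossible. So $v$ is bounded. The same argument now shows that $v$ converges in norm to the unique solution $v_0$ of the limiting equation. Therefore

$$\delta^{-2}\langle w,Bu_{out}\rangle=\langle y,By\rangle+\langle By,v\rangle\to\langle y_0,B(y_0+v_0)\rangle,\tag{10}$$

where the first term converges by dominated convergence.

The limiting problem describes a homogeneous medium with plane sources $-(3d_j/2N)P_2(\mu)$ at $\tau_j$. Let $\Gamma$ be its solution for one source of unit strength:

$$\mu\,\partial_\tau\Gamma+\mathcal L\Gamma=P_2(\mu)\,\delta_D(\tau),\qquad V(\tau)=8\,\overline{P_2\Gamma},\tag{11}$$

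with $\delta_D$ the Dirac function. This solution carries no current. The average $\overline{\mu^2\Gamma}$ is constant and has no jump at the source, and we set it to zero. Then $\Gamma$ decays exponentially on both sides, and $V$ is even.

The intensity entering either half-space is $O(1/\mu)$. Its unscattered part has an angular average $O(E_1(|\tau|))$, where $E_1$ is the exponential integral. Its once-scattered part has an average $O(E_1*E_1)=O(e^{-|\tau|/2})$. By the comparison in Sec. 2, the rest is bounded. Integration along rays then shows that the scattered part of $\Gamma$ is continuous in $\tau$ and is $O(\ln(2/|\mu|))$. Its contribution $V_s$ to $V$ is therefore continuous.

The rays coming directly from the source contribute

$$\int_0^1(1-3\mu^2)^2e^{-|\tau|/\mu}\frac{d\mu}\mu=E_1(|\tau|)-\frac34+o(1)\qquad(\tau\to0).$$

Hence $\kappa=\lim_{\tau\to0}[E_1(|\tau|)-V(\tau)]$ exists, and $V_s(0)=\frac34-\kappa$. Only scattered rays return to their own source plane. For one weak interface, Eq. (10) thus gives

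$$R_{Int}=R^{loc}+\frac9{8N}\left(\frac34-\kappa\right)\delta^2+o(\delta^2).\tag{12}$$

For the clean interface, and either sign of $\delta$, we arrive at

$$R_{Int}=\frac{9c^2}{2A}\,\delta^2\left[\ln\frac2{|\delta|}+\frac32-\kappa\right]+o(\delta^2).\tag{13}$$

The logarithmic term is independent of the mean free paths and of the phase function. The latter enters only through $\kappa$. Equation (1) exceeds the true resistance by a factor that diverges as $1/(|\delta|\ln(1/|\delta|))$.

For light, the scalar theory uses the mean of the $s$ and $p$ reflectances. This replaces $I_0$ by $(I_0+I_2)/2$. Aronson's coefficient, which equals $AR_{Int}/c^2$, is then $\frac92\delta^2[\ln(2/|\delta|)+1-\kappa]+o(\delta^2)$. It does not scale as $|\delta|^{3/2}$.

### *3.2 Multilayers of weakly mismatched slabs*

For several interfaces, uniqueness shows that the limiting solution is a superposition of translates of $\Gamma$. Inserting it in Eq. (10), we obtain for clean interfaces

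$$R_{Tot}=\sum_iR_i+\frac{9c^2}{2A}\left\{\sum_j\delta_j^2\left[\ln\frac2{|\delta_j|}+\frac32-\kappa\right]+\sum_{j\ne j'}\delta_j\delta_{j'}V(\tau_j-\tau_{j'})\right\}+o(\delta^2).\tag{14}$$

The last sum, over ordered pairs, is absent from any series model.

The sign of this interaction is universal. Let $\Pi$ project on the harmonics $l\ge2$. Since $\Gamma$ has no $P_1$ component and $\Pi\mu P_0=0$, its Fourier transform obeys $(\mathcal L+ik\Pi\mu\Pi)\Pi\hat\Gamma=P_2$. Let $m$ be the spectral probability measure, in the state $\sqrt5P_2$, of the bounded symmetric operator $\mathcal L^{-1/2}\Pi\mu\Pi\mathcal L^{-1/2}$ on these harmonics. Then

$$\hat V(k)=\frac8{5\sigma_2}\int\frac{dm(\nu)}{1+ik\nu}.$$

The measure is even by parity. It has no atom at zero, because $V$ is integrable. Hence

$$V(\tau)=\frac4{5\sigma_2}\int\frac{e^{-|\tau/\nu|}}{|\nu|}\,dm(\nu).\tag{15}$$

So $V$ is positive and decreasing in $|\tau|$, logarithmic at short distances and exponentially small at long ones. Steps of equal sign raise the resistance above the series value, and steps of opposite sign lower it.

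For isotropic scattering, $\overline{\mu^2\Gamma}=0$ gives $V=-4\overline\Gamma$. Averaging $\hat\Gamma=(\overline{\hat\Gamma}+P_2)/(1+ik\mu)$ over $\mu$ yields

$$\hat V=2\left[\left(1-\frac{\arctan k}k\right)^{-1}-1-\frac3{k^2}\right].$$

This is twice the transient part of the classical plane-source solution, whose inverse transform is known [9]:

$$V(\tau)=\int_0^1g(\nu)e^{-|\tau|/\nu}\frac{d\nu}\nu,\qquad g(\nu)=\frac1{(1-\nu\operatorname{artanh}\nu)^2+(\pi\nu/2)^2}.\tag{16}$$

In this case $\kappa=\int_0^1(1-g)\,d\nu/\nu\approx0.29$.

The $P_2$ source is the stress caused by the change in drift velocity, so the loss can be regarded as viscous. A related link between a varying channel number and viscous resistance was found for hydrodynamic electrons by Stern et al. [10].

### *3.3 The least resistive interface*

We now take $M=1$, isotropic scattering and arbitrary contrast, with the slow medium on the left. Thus $N_R=n^2N_L$. We seek the infimum $R_{min}$ of $R_{Int}$ over all lossless reciprocal $S$. In-plane isotropy is no restriction here, because the half-spaces respond only to the azimuthal average of $S$.

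On each side, $B$ has the kernel [7]

$$b(\mu,\mu')=\frac{H(\mu)H(\mu')}{2(\mu+\mu')},\qquad H(\mu)=\sqrt3\left[\mu+\int_0^\infty q_H(\mu s)e^{-s}ds\right].\tag{17}$$

The Hopf function $q_H$ lies between $1/\sqrt3$ and $0.7105$. The moments of $H$ are $\int_0^1H\,d\mu=2$ and $\int_0^1\mu H\,d\mu=2/\sqrt3$. Since $1/(\mu+\mu')=\int_0^\infty e^{-s\mu}e^{-s\mu'}ds$, we have $0\le B\le1$ as an operator.

For any trial function $h$, put $F=\Psi/2+Bh$. Expanding, and using Eqs. (4) and (5), we find

$$\begin{aligned}Q_S(h)&\equiv\langle F,(1+S)F\rangle-\langle Bh,h+Bh\rangle\\&=\tfrac14\langle\Psi,(1+S)\Psi\rangle+2\langle w,Bh\rangle-\langle h,(B-BSB)h\rangle\\&=R_{Int}-\langle h-u_{out},(B-BSB)(h-u_{out})\rangle.\end{aligned}\tag{18}$$

As $B-BSB\ge B-B^2\ge0$, it follows that $R_{Int}=\max_hQ_S(h)$. Constant trial functions correspond to Loyalka's method in kinetic theory [11]. What matters here is that $Q_S$ is affine in $S$.

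Arrange all channels on one interval, with $s=q$ on the left and $s=N_L+N_R-q$ on the right. Let $S_*$ be the reversal $s\to N_L+N_R-s$. It transmits perfectly by Snell's law where that is possible, and reflects the remaining channels with $\xi'^2=\epsilon^2-\xi^2$.

Let $\chi_a$ be the indicator function of $(0,a)$. Because $0\le S\chi_{a'}\le1$ and $S$ conserves flux,

$$\langle\chi_a,S\chi_{a'}\rangle\ge\max(0,a+a'-N_L-N_R),$$

with equality for $S_*$. A bounded non-increasing function of $s$ is a constant plus a positive superposition of the $\chi_a$. Any such $F$ therefore obeys the rearrangement inequality [12]

$$\langle F,SF\rangle\ge\langle F,S_*F\rangle.\tag{19}$$

Let $1_L$ be the indicator function of the left side, and take $h=\Delta\,1_L$ with $\Delta\ge0$. Then $F$ is non-increasing, so $R_{Int}\ge Q_{S_*}(h)$ for every $S$. For $S_*$ we have $\langle w,1_L\rangle=\epsilon^3/2$ and $\langle1_L,(1-S_*)1_L\rangle=N_R$. Hence

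$$Q_{S_*}(h)=R^{loc}+\Delta\epsilon^3-\Delta^2N_R.$$

The braces in Eq. (6) now equal $I_3+\epsilon^4(\frac12+\frac\pi8)$. The best choice, $h_*$, has $\Delta=\epsilon^3/2N_R$ and gives

$$R_{Int}\ge R_*=\frac{4c_L^2}A(1-n^2)^2\left[\frac9{32}\left(\frac{\operatorname{artanh}n}{n^3}+\frac\pi4\right)+\frac{1-n^2}{4n^2}\right],\qquad n=\frac{c_L}{c_R}.\tag{20}$$

The interface $S_*$ nearly attains this bound. Let $F_*=\Psi/2+h_*$ and $\tilde w=(1+S_*)F_*-2h_*$. By the choice of $\Delta$, $\tilde w$ is orthogonal to the constants on each side. Since $S_*^2=1$,

$$\|\tilde w\|^2+4\|h_*\|^2=2\langle F_*,(1+S_*)F_*\rangle=2R_*+4\|h_*\|^2,$$

so $\|\tilde w\|^2=2R_*$. Let $\rho$ be the largest eigenvalue of $B$ on functions orthogonal to those constants. Equation (18) gives, for any $x$,

$$Q_{S_*}(h_*+x)\le R_*+2\langle\tilde w,Bx\rangle-\langle x,B(1-B)x\rangle\le R_*+\frac\rho{1-\rho}\|\tilde w\|^2.$$

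On one side the trace of $B$ is $\frac14\int_0^1H^2d\mu$, and the constants contribute 1 to it. The projection of $H$ on linear functions has squared norm $4+12(2/\sqrt3-1)^2<4.288$. By Eq. (17), $H$ differs from a linear function by less than $0.116$, so the remainder has squared norm below $0.014$. Thus $\rho<0.076$ and $(1+\rho)/(1-\rho)<1.17$. For every contrast,

$$R_*\le R_{min}\le1.17\,R_*.\tag{21}$$

For comparison, Eq. (1) with the maximal transmission $\overline T_{LR}=n^2$ predicts a minimum of $(1-n^2)/2n^2N_L$. At $n=0.9$ this is $0.117/N_L$, whereas the true minimum lies between $0.030/N_L$ and $0.036/N_L$.

At weak contrast the gap in Eq. (21) can be closed. Take for $h$ the exact solution $u_{out}$ belonging to $S_*$. Then Eq. (18) gives

$$R_{Int}(S)\ge R_{Int}(S_*)+\langle F,(S-S_*)F\rangle.$$

Since $S_*$ is weak, $h=\delta(y+v)$ with $|y|\le C/\mu$ and $\|v\|\le C$. Equation (17) implies $|H'|\le C/\mu$, and therefore

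$$|Bh|+\mu\,|\partial_\mu Bh|\le C\delta\ln(2/\mu).$$

For small $\delta$, $F$ is thus non-increasing in $s$ on the channels with $\mu\ge\mu_0=\delta^{3/4}$. Define $\tilde F$ by holding $F$ at its value at $\mu_0$ for $\mu<\mu_0$, on each side. Equation (19) applies to $\tilde F$, so

$$\langle F,(S-S_*)F\rangle\ge-4\|\tilde F\|_\infty\|F-\tilde F\|_1-2\|F-\tilde F\|^2\ge-C\mu_0^3=-C\delta^{9/4},$$

uniformly in $S$. Evaluating $R_{Int}(S_*)$ from Eq. (12), we obtain

$$R_{min}=\frac{9c^2}{4A}\,\delta^2\left[\ln\frac2{|\delta|}+\frac{\pi+3}2-2\kappa\right]+o(\delta^2).\tag{22}$$

To leading order this is exactly half of Eq. (13). The interface $S_*$ is an idealized mode converter, and we do not claim that it can be fabricated. A perfect antireflection coating ($r=0$, $\xi'=\xi$) already gives Eq. (22) with $\pi$ replaced by 4.

## 4. Conclusions

We have derived the resistance of weakly mismatched diffusing multilayers from the transport equation. A clean interface contributes $(9c^2/2A)\,\delta^2\ln(1/|\delta|)$ to leading order, for any phase function bounded above and below. Neighbouring interfaces interact logarithmically, and the series model is recovered when they are many mean free paths apart. For isotropic scattering, no lossless reciprocal interface can have a resistance below the closed form of Eq. (20), and at weak contrast the best design halves the resistance of the clean interface. The weak-contrast expansions hold at fixed thicknesses and fixed phase function. We have not bounded the rate at which their remainders vanish. Equations (20) and (21) involve no expansion.

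## References

1. S. Gerritsen and G. E. W. Bauer, "Energy transport by classical waves through multilayers of diffusing slabs," arXiv:cond-mat/0603336 (2006).
2. K. M. Schep, J. B. A. N. van Hoof, P. J. Kelly, G. E. W. Bauer and J. E. Inglesfield, Phys. Rev. B **56**, 10805 (1997).
3. R. Aronson, J. Opt. Soc. Am. A **12**, 2532 (1995).
4. J. Ripoll and M. Nieto-Vesperinas, J. Opt. Soc. Am. A **16**, 1947 (1999).
5. A. C. Selden, J. Biomed. Opt. **17**, 035001 (2012).
6. A. Shpiro and P. M. Levy, Phys. Rev. B **63**, 014419 (2000); A. Shpiro, arXiv:cond-mat/0401613.
7. S. Chandrasekhar, *Radiative Transfer* (Dover, 1960).
8. A. Bensoussan, J.-L. Lions and G. C. Papanicolaou, Publ. RIMS Kyoto Univ. **15**, 53 (1979); C. Bardos, R. Santos and R. Sentis, Trans. Amer. Math. Soc. **284**, 617 (1984).
9. K. M. Case, F. de Hoffmann and G. Placzek, *Introduction to the Theory of Neutron Diffusion* (Los Alamos, 1953).
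10. A. Stern et al., Phys. Rev. Lett. **129**, 157701 (2022), arXiv:2110.15369.
11. S. K. Loyalka, Phys. Fluids **14**, 2291 (1971).
12. G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities* (Cambridge University Press, 1934), Ch. 10.
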